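\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Short Proof of the CLT for Nonlinear Hawkes Processes]{A Short Proof of the Central Limit Theorem for Nonlinear Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlinear Hawkes process with increasing rate function is an increasing function of a Poisson process. We show that the Harris--FKG inequality then bounds its variance in a few lines. This gives a short proof of Zhu's functional central limit theorem, in which the exciting function need not be decreasing or have a finite first moment. When the first moment is finite, the same argument gives Strassen's invariance principle.
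\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

The point processes introduced by Hawkes \cite{Hawkes} model events that make further events more likely, such as earthquakes, neuronal spikes and defaults. If the intensity depends linearly on the past, the process splits into independent clusters (Hawkes and Oakes \cite{HawkesOakes}), and its fluctuations can be read off from them. In the nonlinear case this description is lost. Zhu \cite{Zhu} proved that a functional central limit theorem holds nevertheless.

In this paper we give a simpler proof of that theorem. The idea is that if $\lambda(\cdot)$ is increasing and $\alpha$-Lipschitz, then
\begin{equation}\label{split}
\alpha z=\lambda(z)+\psi(z)
\end{equation}
with $\psi(\cdot)$ increasing as well. Increasing functions of a Poisson process are nonnegatively correlated, so replacing $\lambda(z)$ by $\alpha z$ can only enlarge the variance of the integrated intensity. This bounds the variance of the number of points linearly in time. For associated sequences, nothing more is needed for an invariance principle.

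\subsection{Nonlinear Hawkes Processes}

For a simple point process $N$ on $\R$, write $N_t:=N(0,t]$. Fix an exciting function $h:[0,\infty)\to[0,\infty)$ and a rate function $\lambda:[0,\infty)\to(0,\infty)$. We call $N$ a Hawkes process if its intensity, with respect to its own history, is
\begin{equation}\label{dynamics}
\lambda_t=\lambda(Z_t),\qquad Z_t:=\int_{(-\infty,t)}h(t-s)N(ds).
\end{equation}
Suppose that $\lambda(\cdot)$ is $\alpha$-Lipschitz and $\alpha\Vert h\Vert_{L^1}<1$. By Br\'emaud and Massouli\'e \cite[Theorem 1]{BM}, exactly one stationary law with finite mean $\mu:=\E[N_1]$ obeys \eqref{dynamics}. This law is ergodic, and we refer to it as the stationary Hawkes process.

\subsection{Limit Theorems for Hawkes Processes}

In the linear case, the functional central limit theorem is due to Bacry et al.\ \cite{Bacry}. Zhu \cite{Zhu} treated increasing $\lambda(\cdot)$, for $h$ decreasing with $\int_0^\infty th(t)dt<\infty$. His proof has three parts. A coupling of two histories, expanded generation by generation, verifies a projective criterion. Exponential moment estimates give $\E[N_1^2]<\infty$. A martingale decomposition shows that the limit is nondegenerate.

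Recently, Wang and Zhu \cite{WangZhu} used a coupling to solve a Poisson equation on the space of histories. This gives a martingale approximation, from which they derive moderate deviations and a formula for the limiting variance. Cattiaux et al.\ \cite{Cattiaux} use renewal theory for processes with inhibition and finite memory. Coutin et al.\ \cite{Coutin} and Massat \cite{Massat} obtain rates of convergence by the Malliavin--Stein method, without monotonicity. Their results concern the martingale $N_t-\int_0^t\lambda_sds$, whose limiting variance differs in general from that of $N_t-\mu t$.

Several of our ingredients are known. Kwieci\'nski and Szekli \cite{KS} showed that positively self-exciting processes on the half-line are increasing functions of a Poisson process and hence associated. Zhu's thesis \cite{ZhuThesis} records this for nonlinear Hawkes processes. Yang and Zhu \cite{YangZhu} used association to prove a central limit theorem for a different self-exciting model. The iteration in Lemma \ref{construction} is that of \cite{BM}, and comparing the covariances of a Lipschitz function with those of a linear one goes back to Newman \cite{Newman}. Our contribution is to turn this comparison into a contraction for the variance (Lemma \ref{variance}). With it, none of the three parts of the proof in \cite{Zhu} is needed.

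\subsection{Main Results}

Throughout, ``increasing'' means nondecreasing. We work under the following hypothesis.

\begin{assumption}\label{A}
The function $h\geq0$ is integrable. The function $\lambda(\cdot)$ is positive, increasing and $\alpha$-Lipschitz, and $\rho:=\alpha\Vert h\Vert_{L^1}<1$.
\end{assumption}

This is the assumption of \cite{Zhu} without the requirements that $h$ be decreasing and have a finite first moment. Thus the next result contains \cite[Theorem 1]{Zhu}.

\begin{theorem}\label{main}
Let Assumption \ref{A} hold and let $N$ be the stationary Hawkes process. Then $\E[N_1^2]<\infty$, the series
\begin{equation}\label{sigma}
\sigma^2:=\Var(N[0,1])+2\sum_{j=1}^\infty\Cov(N[0,1],N[j,j+1])
\end{equation}
has nonnegative terms, and
\begin{equation}\label{bounds}
0<\mu\leq\sigma^2\leq\frac{\mu}{(1-\rho)^2}.
\end{equation}
As $t\to\infty$,
\begin{equation}\label{fclt}
\left(\frac{N_{st}-\mu st}{\sqrt t}\right)_{0\leq s\leq1}\Longrightarrow\sigma B
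\end{equation}
in $D[0,1]$ with the Skorokhod topology, where $B$ is a standard Brownian motion.
\end{theorem}

\begin{remark}
The lower bound in \eqref{bounds} is attained when $\lambda(\cdot)$ is constant, and the upper bound when $\lambda(z)=\nu+\alpha z$. Under further conditions on $h$ and $\lambda(\cdot)$, both bounds also follow from the variance formula in \cite{WangZhu}.
\end{remark}

The method also recovers the law of the iterated logarithm \cite[Theorem 2]{Zhu}, again without monotonicity of $h$.

\begin{theorem}\label{LIL}
In the setting of Theorem \ref{main}, suppose that $\int_0^\infty th(t)dt<\infty$. Put $S_n:=N_n-\mu n$ and $s_n^2:=\E[S_n^2]$. Then $s_n^2>e$ for all large $n$. For such $n$, let $\eta_n\in C[0,1]$ interpolate linearly between the values
\[
\eta_n(s_k^2/s_n^2)=\frac{S_k}{\sqrt{2s_n^2\log\log s_n^2}},\qquad k=0,\dots,n.
\]
Almost surely, $(\eta_n)$ is relatively compact in $C[0,1]$, and its limit points are exactly the absolutely continuous $f$ with $f(0)=0$ and $\int_0^1f'(t)^2dt\leq1$.
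\end{theorem}

\section{Proofs}

Theorem \ref{main} rests on two lemmas, which follow its proof. Lemma \ref{construction} realizes $N$ as an increasing function of a Poisson process, and Lemma \ref{variance} shows that $\Var(N_t)\leq\mu t/(1-\rho)^2$. Lemma \ref{projective} is needed only for Theorem \ref{LIL}.

Let $\Pi$ be a Poisson process of unit intensity on $\R\times[0,\infty)$, defined on its canonical space. Let $\mathcal G_t$ be generated by its points with time coordinate at most $t$. A measurable function of $\Pi$ with values in $(-\infty,\infty]$ is called \emph{increasing} if adding points to $\Pi$ never decreases it. We write $\sd(X):=\Vert X-\E X\Vert_2$.

We quote two general theorems. The first is the Harris--FKG inequality. It is usually stated for real-valued functions, and truncation allows the value $+\infty$ on a null set.

\begin{theorem}[{\cite[Theorem 20.4]{LP}}]\label{FKG}
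If $F$ and $G$ are increasing and square integrable, then $\Cov(F,G)\geq0$. Consequently $\sd(F)\leq\sd(F+G)$.
\end{theorem}

A sequence $(X_j)$ is \emph{associated} if any two square integrable, coordinatewise increasing functions of finitely many $X_j$ have nonnegative covariance.

\begin{theorem}[Newman and Wright \cite{NW}]\label{NWthm}
Let $(X_j)_{j\geq1}$ be strictly stationary, square integrable and associated, and suppose that
\[
\sigma^2:=\Var(X_1)+2\sum_{j\geq2}\Cov(X_1,X_j)\in(0,\infty).
\]
Let $W_n$ interpolate linearly between the values $W_n(k/n)=n^{-1/2}\sum_{j\leq k}(X_j-\E X_j)$, $0\leq k\leq n$. Then $W_n\Rightarrow\sigma B$ in $C[0,1]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ from Lemma \ref{construction}, and put $X_j:=N(j-1,j]$, which equals $N[j-1,j]$ almost surely. The sequence $(X_j)$ is stationary, and it is square integrable by Lemma \ref{variance}. Each $X_j$ is an increasing function of $\Pi$, so the sequence is associated by Theorem \ref{FKG}. In particular $c_j:=\Cov(X_1,X_{j+1})\geq0$. Monotone convergence and Lemma \ref{variance} give
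\[
\sigma^2=\lim_{n\to\infty}\Big(c_0+2\sum_{j=1}^{n-1}\big(1-\tfrac jn\big)c_j\Big)
=\lim_{n\to\infty}\frac{\Var(N_n)}{n}\leq\frac{\mu}{(1-\rho)^2}.
\]
For the lower bound, cut $(0,1]$ into $k$ equal intervals. Their counts are nonnegatively correlated, and $x^2\geq x$ for integers $x$, so
\[
\sigma^2\geq\Var(N_1)\geq k\Var(N_{1/k})\geq\mu-\frac{\mu^2}{k}.
\]
Let $k\to\infty$. Since $\mu=\E[\lambda_0]\geq\lambda(0)>0$, this proves \eqref{bounds}.

Theorem \ref{NWthm} now gives $W_n\Rightarrow\sigma B$. For real $t$, put $n=\lceil t\rceil$. Then
\[
\sup_{0\leq s\leq1}\left|\frac{N_{st}-\mu st}{\sqrt n}-W_n\Big(\frac{st}{n}\Big)\right|\leq\frac{\max_{j\leq n}X_j}{\sqrt n}.
\]
The right side tends to $0$ in probability, because $\E[X_1^2]<\infty$ implies that $n\mathbb P(X_1>\epsilon\sqrt n)\to0$ for every $\epsilon>0$. Since $t/n\to1$ and $(W_n)$ is tight in $C[0,1]$, \eqref{fclt} follows.
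\end{proof}

The lemmas use the standard Poisson embedding (see \cite{BM}). If $\ell_t\geq0$ is stationary, integrable and $\mathcal G_t$-predictable, then the times of the points $(t,z)$ of $\Pi$ with $z<\ell_t$ form a simple point process $K$ with $\mathcal G_t$-intensity $\ell_t$. The isometry for compensated Poisson integrals gives
\begin{equation}\label{isometry}
\E\Big[\Big(K(0,t]-\int_0^t\ell_sds\Big)^2\Big]=t\,\E[\ell_0].
\end{equation}
We extend the increasing functions $\lambda(\cdot)$ and $\psi(\cdot)$ of \eqref{split} to $[0,\infty]$ by taking limits. Start from $N^0:=0$ and define, for $n\geq0$ and every configuration $\Pi$,
\begin{equation}\label{picard}
Z^n_t:=\int_{(-\infty,t)}h(t-s)N^n(ds),\qquad
N^{n+1}(dt):=\Pi\big(dt\times[0,\lambda(Z^n_t))\big).
\end{equation}

\begin{lemma}\label{construction}
The $N^n$ are stationary and increase to a version $N$ of the stationary Hawkes process, with $\mathcal G_t$-intensity $\lambda(Z_t)$. For all $t$ and all intervals $I$, the variables $Z^n_t$, $N^n(I)$, $Z_t$ and $N(I)$ are increasing functions of $\Pi$.
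\end{lemma}

\begin{proof}
Recall that $h\geq0$ and that $\lambda(\cdot)$ is increasing. By induction, $N^n$ and $Z^n$ increase with $n$ and with $\Pi$, they commute with time shifts of $\Pi$, and $Z^n$ is predictable. Put $\mu_n:=\E[N^n_1]$. Then
\[
\mu_{n+1}=\E[\lambda(Z^n_0)]\leq\lambda(0)+\alpha\E[Z^n_0]=\lambda(0)+\rho\mu_n,
\]
so $\mu_n\leq\lambda(0)/(1-\rho)$. The limit $N$ is therefore stationary with finite mean, and it is increasing in $\Pi$. By monotone convergence, $Z^n_t\uparrow Z_t$ with $Z_t$ as in \eqref{dynamics}, and $N(dt)=\Pi(dt\times[0,\lambda(Z_t)))$. Hence $N$ has $\mathcal G_t$-intensity $\lambda(Z_t)$. This intensity depends only on the past of $N$, so $N$ obeys \eqref{dynamics}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{variance}
For every $t>0$, we have $\Var(N_t)\leq\mu t/(1-\rho)^2$.
\end{lemma}

\begin{proof}
Fix $t$ and put $v_n:=\sd(N^n_t)$, so that $v_0=0$. Suppose that $v_n<\infty$, and let
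\[
F:=\int_0^t\lambda(Z^n_s)ds,\qquad G:=\int_0^t\psi(Z^n_s)ds.
\]
Both are increasing functions of $\Pi$. By \eqref{split} and Tonelli's theorem,
\begin{equation}\label{linear}
F+G=\alpha\int_0^tZ^n_sds=\alpha\int_0^\infty h(u)N^n(-u,t-u]\,du.
\end{equation}
Each count $N^n(-u,t-u]$ has the law of $N^n_t$. By Minkowski's inequality, $F+G$ is square integrable and $\sd(F+G)\leq\rho v_n$. Since $0\leq F\leq\lambda(0)t+(F+G)$, both $F$ and $G$ are square integrable. Theorem \ref{FKG} now gives
\[
\sd(F)\leq\sd(F+G)\leq\rho v_n.
\]
By \eqref{isometry} and $\mu_{n+1}\leq\mu$,
\begin{equation}\label{contraction}
v_{n+1}\leq\sd(N^{n+1}_t-F)+\sd(F)\leq\sqrt{\mu t}+\rho v_n.
\end{equation}
By induction, $v_n\leq\sqrt{\mu t}/(1-\rho)$ for all $n$. Finally $N^n_t\uparrow N_t$, so the first two moments converge and the bound passes to $N_t$.
\end{proof}

This completes the proof of Theorem \ref{main}. For Theorem \ref{LIL}, we apply the same comparison to conditional expectations.

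\begin{lemma}\label{projective}
If $m:=\int_0^\infty uh(u)du<\infty$, then
\[
\sum_{n=1}^\infty\big\Vert\E[N(n,n+1]-\mu\,|\,\mathcal G_0]\big\Vert_2\leq\frac{\alpha m}{1-\rho}\sd(N_1).
\]
\end{lemma}

\begin{proof}
For $s\in\R$, let $w(s):=\sd(\E[N(s,s+1]\,|\,\mathcal G_0])$. By stationarity, $w(s)=\sd(\E[N_1|\mathcal G_{-s}])$. So $w$ is nonincreasing and bounded by $v:=\sd(N_1)<\infty$.

Fix $s\geq0$, and put $F:=\int_s^{s+1}\lambda(Z_r)dr$ and $G:=\int_s^{s+1}\psi(Z_r)dr$. As in \eqref{linear},
\[
F+G=\alpha\int_0^\infty h(u)N(s-u,s-u+1]\,du,
\]
and $F$ and $G$ are increasing and square integrable. So are $\E[F|\mathcal G_0]$ and $\E[G|\mathcal G_0]$, which are obtained by integrating out the points of $\Pi$ after time $0$. Since $s\geq0$, we have $\E[N(s,s+1]\,|\,\mathcal G_0]=\E[F|\mathcal G_0]$. Theorem \ref{FKG} and Minkowski's inequality give
\[
w(s)\leq\sd(\E[F+G\,|\,\mathcal G_0])\leq\alpha\int_0^\infty h(u)w(s-u)\,du.
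\]
Integrate over $s\in[0,T]$, and use $\int_0^Tw(s-u)ds\leq uv+\int_0^Tw$. This yields $(1-\rho)\int_0^Tw\leq\alpha mv$ for every $T$. The claim follows from $\sum_{n\geq1}w(n)\leq\int_0^\infty w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIL}]
As in \cite{Zhu}, we use the theorem of Heyde and Scott \cite{HS}. Let $(Y_n)_{n\in\mathbb Z}$ be stationary, ergodic, centered and square integrable, with
\begin{equation}\label{criterion}
\sum_{n\geq1}\big\Vert\E[Y_n\,|\,Y_k,\ k\leq0]\big\Vert_2<\infty.
\end{equation}
Their theorem states that if $\lim_n n^{-1}\Var(Y_1+\dots+Y_n)>0$, then the partial sums of $(Y_n)$ satisfy the conclusion of Theorem \ref{LIL}.

Take $Y_n:=N(n-1,n]-\mu$. The variables $Y_k$, $k\leq0$, are $\mathcal G_0$-measurable, so Lemma \ref{projective} gives \eqref{criterion}. The limit equals $\sigma^2$, which is positive by \eqref{bounds}.
\end{proof}

\begin{remark}
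Condition \eqref{criterion} is also the hypothesis of the general invariance principle \cite[p.~197]{Billingsley} from which \cite{Zhu} deduces \eqref{fclt}. Under the assumptions of \cite{Zhu}, one may therefore replace Theorem \ref{NWthm} by that result and Lemma \ref{projective}. The simplification does not depend on which general limit theorem is quoted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bacry} E. Bacry, S. Delattre, M. Hoffmann and J.-F. Muzy. Some limit theorems for Hawkes processes and application to financial statistics. \emph{Stochastic Process. Appl.} \textbf{123} (2013), 2475--2499.

\bibitem{Billingsley} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} \textbf{24} (1996), 1563--1588.

\bibitem{Cattiaux} P. Cattiaux, L. Colombani and M. Costa. Limit theorems for Hawkes processes including inhibition. arXiv:2109.07126.

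\bibitem{Coutin} L. Coutin, B. Massat and A. R\'eveillac. Normal approximation of functionals of point processes: application to Hawkes processes. arXiv:2407.19806.

\bibitem{Hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} \textbf{58} (1971), 83--90.

\bibitem{HawkesOakes} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} \textbf{11} (1974), 493--503.

\bibitem{HS} C. C. Heyde and D. J. Scott. Invariance principles for the law of the iterated logarithm for martingales and processes with stationary increments. \emph{Ann. Probab.} \textbf{1} (1973), 428--436.

\bibitem{KS} A. Kwieci\'nski and R. Szekli. Some monotonicity and dependence properties of self-exciting point processes. \emph{Ann. Appl. Probab.} \textbf{6} (1996), 1211--1231.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

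\bibitem{Massat} B. Massat. Limit theorems for non linear (compound marked) Hawkes processes. arXiv:2601.18236.

\bibitem{Newman} C. M. Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} \textbf{74} (1980), 119--128.

\bibitem{NW} C. M. Newman and A. L. Wright. An invariance principle for certain dependent sequences. \emph{Ann. Probab.} \textbf{9} (1981), 671--675.

\bibitem{WangZhu} Y. Wang and L. Zhu. Moderate deviations for nonlinear Hawkes processes. arXiv:2609.10203.

\bibitem{YangZhu} T.-W. Yang and L. Zhu. Asymptotics for a class of self-exciting point processes. arXiv:1412.3771.

\bibitem{Zhu} L. Zhu. Central limit theorem for nonlinear Hawkes processes. \emph{J. Appl. Probab.} \textbf{50} (2013), 760--771. arXiv:1204.1067.

\bibitem{ZhuThesis} L. Zhu. \emph{Nonlinear Hawkes Processes}. Ph.D. thesis, New York University, 2013. arXiv:1304.7531.

\end{thebibliography}

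\end{document}
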